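# Deterministic Nearest Neighbors by Correcting Sampled Matrix Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding, for each of $n$ red points, a nearest point among $n$ blue ones. We give a deterministic algorithm for $(1+\varepsilon)$-approximate nearest neighbors in the Hamming, $\ell_1$ and $\ell_2$ metrics, in dimension up to a fixed power of $n$, running in $n^{2-\Omega(\varepsilon^{1/3}/\log^{2/3}(1/\varepsilon))}$ time. We also give a deterministic algorithm for exact Hamming nearest neighbors in dimension $c\log n$, running in $n^{2-\Omega(1/(\sqrt c\,\log c))}$ time. The earlier deterministic savings in the exponent were about $\sqrt\varepsilon$ and $1/c$, and savings of about $\varepsilon^{1/3}$ and $1/\sqrt c$ required randomness.

## 1 Introduction

Nearest neighbor search is a fundamental task in computational geometry and data analysis. In its offline form, we are given $n$ red and $n$ blue points and have to find a nearest blue point for every red one. This includes the bichromatic closest pair problem. Comparing all pairs takes quadratic time, and in high dimension the goal is a bound $n^{2-\delta}$ with the *saving* $\delta$ as large as possible.

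In 1998, Indyk and Motwani introduced locality-sensitive hashing, which gives a saving of order $\varepsilon$ for $(1+\varepsilon)$-approximation [15]. G. Valiant raised it to $\Omega(\sqrt\varepsilon)$ by using fast matrix multiplication and Chebyshev polynomials [21]. For exact Hamming distances in dimension $c\log n$, Alman and Williams obtained the saving $\Omega(1/(c\log^2c))$ [4]. In 2016, Alman, Chan and Williams improved these savings to $\Omega(\varepsilon^{1/3}/\log(1/\varepsilon))$ and $\Omega(1/(\sqrt c\log^{3/2}c))$ [2]. They later sharpened the first one to $\Omega(\varepsilon^{1/3}/\log^{2/3}(1/\varepsilon))$ [3]. All these algorithms are randomized. Under the Strong Exponential Time Hypothesis, the savings must tend to zero as $c$ grows or $\varepsilon$ shrinks [4, 20].

Derandomization has so far come at a polynomial loss in the saving. For the exact problem, the deterministic saving is $\Omega(1/(c\log^2c))$ [2]. For approximate Hamming nearest neighbors in dimension $n^\beta$, it is roughly $\varepsilon^{1/2+O(\beta)}$ [3]. The exponent $1/3$ has been reached by a Las Vegas algorithm, with saving $\Omega(\varepsilon^{1/3}/\log(1/\varepsilon))$ [3]. To the best of our knowledge, whether the randomized savings can be achieved deterministically has remained open. In this paper we show that they can.

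The difficulty is that a random sample of coordinates may misjudge the one pair we are looking for, and trying all samples costs more than the algorithm saves. Our approach follows the correction of matrix products by Gąsieniec, Levcopoulos, Lingas, Pagh and Tokuyama [10]. They make Freivalds' test deterministic for a product with few erroneous entries. They cut the product into vertical strips, compute one checksum for each row of each strip, and recompute only the strip rows that fail. We regard the matrix of sampled inner products as such a faulty product. We make sure that it has few errors, locate them by strip checksums, and correct them.

Several other ingredients come from earlier work.

- Summing an amplified inner product over a group of points goes back to Valiant [21].
- Expander-based amplification is from Karppa, Kaski, Kohonen and Ó Catháin [16] and from [3].
- The plan of discarding distant pairs by sampling, and then applying a Chebyshev polynomial on the remaining short range, is from [2, 3].
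- Hashing without false negatives, assembled from designs on small blocks, is due to Pagh [18] and Ahle [1].
- Examining only the pairs joined in an expander is familiar from regularity testing [17].

What is new is the way in which all the random choices are made deterministically in subquadratic time.

First, we show how to list the erroneous entries of a sampled product (Section 3). Next, we correct them. This gives a deterministic reduction to dimension $O(\log n)$ that approximately preserves all $n^2$ correlations and runs in truly subquadratic time (Section 4). The standard derandomizations, such as [9], examine every pair. In Section 5 we solve the problem in logarithmic dimension and obtain the exact algorithm. In Section 6 we combine the two parts and obtain the approximate algorithm, together with a consequence for MAX-SAT. We end with Final Remarks. Table 1 collects the bounds.

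| problem | earlier deterministic | earlier randomized | this paper (deterministic) |
|---|---|---|---|
| exact, Hamming, dimension $c\log n$ | $\dfrac1{c\log^2c}$ [2] | $\dfrac1{\sqrt c\log^{3/2}c}$ [2] | $\dfrac1{\sqrt c\log c}$ |
| $(1+\varepsilon)$-approximate, dimension $n^\beta$ | $\varepsilon^{1/2+O(\beta)}$ [3] (Hamming) | $\dfrac{\varepsilon^{1/3}}{\log^{2/3}(1/\varepsilon)}$ [3] | $\dfrac{\varepsilon^{1/3}}{\log^{2/3}(1/\varepsilon)}$ (Hamming, $\ell_1$, $\ell_2$) |

**Table 1.** The savings $\delta$ in the running time $n^{2-\delta}$, up to constant factors. Here $\beta$ is a small absolute constant.

## 2 Preliminaries

Logarithms are to base two. The parameters $c$ and $\varepsilon$ are fixed rationals, and $n$ is sufficiently large. Terms $o(1)$ may depend on these parameters, but the constants hidden in exponents are absolute. Points are indexed and may repeat. A *pair* $(x,y)$ always consists of a red point $x$ and a blue point $y$.

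For $x,y\in\{-1,1\}^m$, let $D(x,y)$ be the Hamming distance. The *correlation* is
$$\rho(x,y)=\langle x,y\rangle/m=1-2D(x,y)/m.$$

We use the following known facts.

**(F1)** [8] An $N\times N^{0.1}$ matrix and an $N^{0.1}\times N$ matrix, with integer entries of polylogarithmic length, can be multiplied in $N^{2+o(1)}$ time.

**(F2)** [11, 12] For all $N$ and $0<\lambda\le1/2$, one can construct in $N(\log N/\lambda)^{O(1)}$ time a regular undirected multigraph on $N$ vertices, of degree $\lambda^{-O(1)}$, whose normalized adjacency matrix $P$ satisfies $\|P-J\|\le\lambda$. Here all entries of $J$ are $1/N$. We call this graph a *$\lambda$-expander*.

**(F3)** [19] Let $K\ge2$ vectors in $\{-1,1\}^M$ be given, and let $m\ge C_0\eta^{-2}\log K$, where $C_0$ is an absolute constant. In $KM(m\log M)^{O(1)}$ time one can find a multiset of $m$ coordinates on which the average of each vector is within $\eta$ of its overall average.

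**(F4)** For integers $g,w\ge1$ and $s\ge2$, there is a real polynomial $Q$ with $Q(0)=1$ and $|Q(z)|\le1/s$ for all integers $z\in[g,w]$, of degree $O(\sqrt{w/g}\,\log s)$. For $g=1$, degree $O(\sqrt{w\log s})$ suffices.

The first bound in (F4) is given by a Chebyshev polynomial, or by $Q=1$ if $g>w$. For the second, see [6] or [2]. We shall have $w,\log s=O(\log n)$. Hence linear programming finds such a polynomial of least degree, with rational coefficients, in polylogarithmic time.

The *weight* $\|\varphi\|_*$ of a real function $\varphi$ on pairs is the least value of $\sum_i|c_i|$ over all representations
$$\varphi(x,y)=\sum_ic_i\,u_i(x)v_i(y),\qquad |u_i|,|v_i|\le1 .$$
The weight is subadditive and submultiplicative. If the points are mapped in any way to $\pm1$ vectors, the correlation of the images has weight at most $1$.

Identify both the red and the blue points with the vertices of a $\lambda$-expander on $n$ vertices. We call its directed edges, counted with multiplicity, the *$\lambda$-test pairs*. There are $n\lambda^{-O(1)}$ of them.

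**Lemma 2.1.** *The average of $\varphi$ over the $\lambda$-test pairs differs from its average over all pairs by at most $\lambda\|\varphi\|_*$.*

*Proof.* For $\varphi(x,y)=u(x)v(y)$ with $|u|,|v|\le1$, the difference is $|u^T(P-J)v|/n\le\lambda$. The general case follows by linearity. ∎

We also need a correlation amplifier, a variant of those in [3, 16].

**Lemma 2.2.** *Let $j\ge2$ be even and $0<\lambda\le1/2$. There is a map $x\mapsto x'$ from $\{-1,1\}^m$ to $\{-1,1\}^{m'}$, where $m'=m\lambda^{-O(j)}$, such that for all $x,y$,*
$$\rho(x,y)^j\le\rho(x',y')\le(|\rho(x,y)|+3\lambda)^j .$$
*It is computable in time nearly linear in $m'$.*

*Proof.* Take a $\lambda$-expander on the $m$ coordinates, with matrix $P$. For every walk of length $2(j-1)$, let $i_1,\dots,i_j$ be its vertices at even times, and give $x'$ the coordinate $x_{i_1}\cdots x_{i_j}$.

Let $Z=\mathrm{diag}(x_1y_1,\dots,x_my_m)$, let $e$ be the unit vector with equal positive entries, and put $H=PZP$. Since $Pe=e$,
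$$\rho(x',y')=e^TZ(P^2Z)^{j-1}e=e^TH^je,\qquad e^THe=\rho(x,y).$$
The matrix $H$ is symmetric and $j$ is even. Expanding $e$ in an eigenbasis of $H$ and applying Jensen's inequality gives the lower bound. The upper bound follows from
$$\|H\|\le\|JZJ\|+2\lambda+\lambda^2\le|\rho(x,y)|+3\lambda. \qquad ∎$$

## 3 Locating the errors of a sampled product

Think of the red points as rows and the blue points as columns. We divide the columns into *strips* of $s$ columns each, where the last strip may be shorter. A red point together with a strip forms a *strip row*. The *checksum* of a function $\varphi$ in a strip row is the sum of $\varphi$ over its pairs. When $\varphi$ has small rank, all checksums cost about as much as writing them down.

**Lemma 3.1.** *Consider $n_1\le n$ red and $n_2\le n$ blue points. Let $\varphi(x,y)=\langle f(x),f'(y)\rangle$, where $f(x)$ and $f'(y)$ are given vectors of length at most $n^{0.05}$ with integer entries of polylogarithmic length. All checksums of $\varphi$ can be computed in time*
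$$\bigl(n_1n_2/s+(n_1+n_2)n^{0.55}\bigr)n^{o(1)}.$$

*Proof.* Add the vectors $f'(y)$ within each strip. The checksums are then the entries of a product with $n_1$ rows, $\lceil n_2/s\rceil$ columns and inner dimension at most $n^{0.05}$.

Let $N=\lceil\sqrt n\,\rceil$. If one of the outer dimensions is below $N$, multiply directly, in $(n_1+n_2)n^{0.55+o(1)}$ time. Otherwise, cover the product by $O(n_1\lceil n_2/s\rceil/N^2)$ square tiles of side $N$ and apply (F1) to each. ∎

Now let the points lie in $\{-1,1\}^M$. For a multiset $R$ of coordinates, let $\rho_R(x,y)$ be the correlation of the restrictions of $x$ and $y$ to $R$. The matrix $(\rho_R(x,y))$ is a faulty version of the normalized product $(\rho(x,y))$. We call $|\rho_R(x,y)-\rho(x,y)|$ the *error* of the pair.

Errors of opposite signs could cancel in a checksum, so we test a high even power of the error. This power has small weight. Hence, if it is small on the test pairs, it is small on average over all pairs, and few strip rows fail.

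**Lemma 3.2.** *There is an absolute constant $\sigma\in(0,0.01)$ with the following property. Fix $0<\zeta\le1/4$, and let $M\le n^{0.01}$. One can construct a set $T$ of at most $n^{1.1}$ pairs such that, given any nonempty multiset $R$ of size $O(\log n)$ for which all pairs in $T$ have error at most $\zeta^2$, one can list in $O(n^{2-\sigma})$ time at most $n^{2-\sigma}$ pairs that include every pair with error greater than $\zeta$.*

*Proof.* Let $a>0$ be a small absolute constant, and let $j$ be the least even integer with $\zeta^j\le n^{-a}$. Thus $\zeta^{-j}\le n^a/\zeta^2$. Let $T$ consist of the $\zeta^{2j}$-test pairs. Their number is $n^{1+O(a)}\le n^{1.1}$.

Replace a red point $x$ by the concatenation of $M$ copies of $x|_R$ and $|R|$ copies of $-x$. Replace a blue point $y$ by $M$ copies of $y|_R$ and $|R|$ copies of $y$. The new vectors have length $2M|R|$ and correlation
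$$\Delta=(\rho_R-\rho)/2.$$
Apply Lemma 2.2 to them with $j$ and $\lambda=\zeta^2/6\ge\zeta^4$. The resulting vectors have length $M\,n^{O(a)+o(1)}\le n^{0.05}$, and their correlation $W$ satisfies
$$0\le\Delta^j\le W\le(|\Delta|+\zeta^2/2)^j,\qquad\|W\|_*\le1 .$$
On the test pairs, $|\Delta|\le\zeta^2/2$, so $W\le\zeta^{2j}$. By Lemma 2.1, the sum of $W$ over all pairs is at most $2n^2\zeta^{2j}$.

Compute the checksums of $W$ for strips of size $s=\lceil n^{a/4}\rceil$, by Lemma 3.1. List all pairs of every strip row whose checksum is at least $(\zeta/2)^j$.

A pair with error greater than $\zeta$ has $W\ge(\zeta/2)^j$. Since $W$ is nonnegative, this pair is listed. The number of listed strip rows is at most
$$\frac{2n^2\zeta^{2j}}{(\zeta/2)^j}=2n^2(2\zeta)^j\le2n^2\zeta^{j/2}\le2n^{2-a/2}.$$
Thus the length of the list and the running time are both at most $n^{2-a/4+o(1)}$. We may take $\sigma=a/5$. ∎

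## 4 Correcting a sampled product

Once the erroneous pairs are known, we can draw a new sample that is accurate on them. The new sample may fail elsewhere. However, if we keep all the lists, no pair can fail twice, and so the union of the samples is accurate everywhere. Accumulating violated constraints in this way is reminiscent of Clarkson's method for linear programming [7].

> **Algorithm 1**
>
> *Input:* $n$ red and $n$ blue points in $\{-1,1\}^M$, and $0<\varepsilon\le1/2$.
>
> *Output:* a multiset $R$ of coordinates for which every pair has error at most $\varepsilon$.
>
> Set $\zeta\leftarrow\varepsilon/3$, $K\leftarrow\lceil1/\zeta\rceil$ and $m_0\leftarrow\lceil C_0\zeta^{-4}\log(n^2)\rceil$. Let $E$ be the set $T$ of Lemma 3.2.
>
> **for** $i=1,\dots,K$ **do**
> 1. Apply (F3) to the vectors $(x_1y_1,\dots,x_My_M)$, $(x,y)\in E$. This gives a multiset $R_i$ of $m_0$ coordinates for which all pairs in $E$ have error at most $\zeta^2$.
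> 2. Apply Lemma 3.2 to $R_i$, and add the listed pairs to $E$.
>
> Output the multiset union $R$ of $R_1,\dots,R_K$.

**Theorem 4.1.** *Let $M\le n^{\sigma/2}$ and $0<\varepsilon\le1/2$. In $n^{2-\sigma/2+o(1)}$ time, Algorithm 1 finds a multiset $R$ with $\log n\le|R|=O(\varepsilon^{-5}\log n)$ such that $|\rho_R(x,y)-\rho(x,y)|\le\varepsilon$ for all $n^2$ pairs.*

*Proof.* The set $E$ always contains $T$, so Lemma 3.2 applies in every round. If a pair has error greater than $\zeta$ for $R_i$, it belongs to $E$ from then on, and its error in each later round is at most $\zeta^2$. Hence each pair has error greater than $\zeta$ in at most one round, and in that round its error is at most $2$.

The samples have equal size, so $\rho_R$ is the average of the $\rho_{R_i}$. Its error is therefore at most $\zeta+2/K\le\varepsilon$.

There are constantly many rounds, and $|E|=O(n^{2-\sigma})$ throughout. By (F3) and Lemma 3.2, each round takes $Mn^{2-\sigma+o(1)}$ time. ∎

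## 5 Nearest neighbors in logarithmic dimension

In this section the points lie in $\{-1,1\}^m$, where $\log n\le m=O(\log n)$. We try the distances $t=0,1,\dots,m$ in increasing order. For each $t$, we hash the points so that every pair at distance $t$ collides, while pairs at distance well above $t$ rarely do. Among the colliding pairs, a polynomial from (F4) then serves as a checksum. It is reliable except on the few distant pairs, and we deal with those by recomputing their strip rows.

Fix an absolute constant $0<\gamma\le0.1$ so small that there are at most $n^{1.1}$ test pairs for $\lambda=n^{-2\gamma}$. Put $\theta=1-1/h$, where $h=\lceil2m/(\gamma\ln n)\rceil+1$. Since $1/h\le\ln(1/\theta)\le1/(h-1)$, we have
$$\theta^2\ge1/2,\qquad n^{\gamma/4}\le\theta^{-m}\le n^{\gamma/2}.\tag{1}$$

The hash functions are restrictions to sets of coordinates. The next lemma chooses these sets by looking only at the test pairs.

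**Lemma 5.1.** *Let $0\le t\le m$. Suppose that some red points are marked active, and that $D(x,y)\ge t$ whenever $x$ is active. In $n^{1.1+o(1)}$ time one can construct a list $\mathcal F$ of at most $n^{\gamma+o(1)}$ sets of coordinates with the following properties, where $N(x,y)$ is the number of sets in $\mathcal F$ on which $x$ and $y$ agree.*

1. *If $D(x,y)=t$, then $N(x,y)\ge1$.*
2. *$\displaystyle\sum_{x\text{ active}}\ \sum_yN(x,y)\,\theta^{\,t-D(x,y)}\le n^{2+o(1)}$.*

*Proof.* Let $b=\lfloor\frac12\log\log n\rfloor$. Split the coordinates into $k=\lceil m/b\rceil$ blocks of size at most $b$. Note that $(6b(b+1))^k=n^{o(1)}$.

*A random construction.* For a block $i$ and an integer $u$ between $0$ and the size of the block, draw a list of $\ell_u=\lceil2b\theta^{-2u}\rceil\le3b\theta^{-2u}$ subsets of the block. Each subset contains each coordinate independently with probability $1-\theta^2$.

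Call the list *covering* if every $u$-element subset of the block is disjoint from one of its members. It fails to be covering with probability at most
$$2^b(1-\theta^{2u})^{\ell_u}\le2^be^{-2b}\le1/2.$$
Let $\mathcal F_{i,u}$ be such a list conditioned on being covering, drawn independently for all $i$ and $u$. Conditioning at most doubles the expectation of a nonnegative quantity. So, for a fixed set of $z$ coordinates of the block, the expected number of members of $\mathcal F_{i,u}$ disjoint from it is at most $6b\theta^{2(z-u)}$.

For every vector $(u_1,\dots,u_k)$ with sum $t$, and every choice of $S_i\in\mathcal F_{i,u_i}$, put $S_1\cup\dots\cup S_k$ on the list $\mathcal F$. Property 1 always holds: take $u_i$ to be the distance between $x$ and $y$ in block $i$. By (1),
$$|\mathcal F|\le(b+1)^k(3b)^k\theta^{-2t}\le n^{\gamma+o(1)} .$$
By independence across the blocks, every pair satisfies
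$$\mathbb E\,N(x,y)\le(b+1)^k(6b)^k\theta^{2(D(x,y)-t)} .$$
Define $\varphi(x,y)=N(x,y)\theta^{\,t-D(x,y)}$ if $x$ is active, and $\varphi(x,y)=0$ otherwise. Active points have $D(x,y)\ge t$, so $\mathbb E\,\varphi(x,y)\le n^{o(1)}$ for every pair.

*Removing the randomness.* Fix the lists $\mathcal F_{i,u}$ one at a time, never increasing the conditional expectation of the average of $\varphi$ over the $n^{-2\gamma}$-test pairs. By (1), each list has at most $2^{3b^22^b}=n^{o(1)}$ possible values. For one pair, the conditional expectation is a sum of $n^{o(1)}$ products of $k$ factors, and each factor can be computed exactly by enumerating these values. The process therefore takes $n^{1.1+o(1)}$ time. At its end, the average of $\varphi$ over the test pairs is at most $n^{o(1)}$.

*From test pairs to all pairs.* Agreement on a set $S$ is expressed by $\prod_{l\in S}(1+x_ly_l)/2$, which has weight at most $1$. Hence $\|N\|_*\le|\mathcal F|$. Moreover,
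$$\theta^{-D(x,y)}=\prod_{l=1}^m\left(\frac{\theta^{-1}+1}2-\frac{\theta^{-1}-1}2\,x_ly_l\right)$$
has weight at most $\theta^{-m}$. The indicator of being active has weight at most $1$. Thus
$$\|\varphi\|_*\le|\mathcal F|\,\theta^{-m}\le n^{2\gamma}.$$
By Lemma 2.1, the average of $\varphi$ over all pairs is at most $n^{o(1)}+1$. This is property 2. ∎

The algorithm has two parameters, a constant $0<\delta\le\gamma$ and an integer gap $g\ge1$. Put
$$s=\lceil n^\delta\rceil,\qquad w=\lceil8\delta m/\gamma\rceil .$$
Let $Q$ be the polynomial of (F4) for $g,w,s$, and let $q$ be its degree.

> **Algorithm 2**
>
> *Input:* $n$ red and $n$ blue points in $\{-1,1\}^m$.
>
> *Output:* for each red $x$, a blue $y$ with $D(x,y)<\min_{y'}D(x,y')+g$.
>
> **for** $t=0,\dots,m$ **do**
> 1. Mark as active the red points that have no answer yet, and construct $\mathcal F$ by Lemma 5.1.
> 2. For each $S\in\mathcal F$, sort the active red points and all blue points into classes by their restriction to $S$.
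> 3. In each class, divide the blue points into strips of size $s$. Compute the checksums of $Q(D(x,y)-t)^2$ for the red points of the class.
> 4. For each strip row with checksum at least $1$ whose red point $x$ still has no answer, compute all distances in the strip row. If some $y$ has $D(x,y)<t+g$, make $y$ the answer for $x$.

### 5.1 Correctness

We claim that at the beginning of stage $t$, every active point is at distance at least $t$ from all blue points. This is trivial for $t=0$.

Suppose that it holds for $t$, and let $x$ be active with $D(x,y)=t$ for some $y$. By property 1 of Lemma 5.1, $x$ and $y$ share a class. The checksum of their strip row is a sum of nonnegative terms, one of which is $Q(0)^2=1$. Hence $x$ receives an answer in this stage, and the claim holds for $t+1$.

In particular, Lemma 5.1 is applicable in every stage, and all red points have answers after stage $m$. A point answered in stage $t$ has nearest distance at least $t$, and its answer is at distance less than $t+g$. So the output is as specified.

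### 5.2 Time analysis

Assume that
$$\sum_{i\le2q}\binom mi\le n^{0.05}.\tag{2}$$
Substitute $D(x,y)=\frac12(m-\sum_lx_ly_l)$ in $Q(D-t)^2$, and reduce by $(x_ly_l)^2=1$. This gives
$$Q(D(x,y)-t)^2=\sum_{|I|\le2q}c_I\prod_{l\in I}x_l\prod_{l\in I}y_l ,$$
where the rational coefficient $c_I$ depends only on $|I|$ and $t$ and has polylogarithmic length. After clearing denominators, Lemma 3.1 applies.

Consider one stage. The sum of $n_1n_2$ over all classes equals the sum of $N(x,y)$ over the pairs with $x$ active. Since $\theta^{\,t-D(x,y)}\ge1$ for these pairs, property 2 bounds this sum by $n^{2+o(1)}$. The sum of $n_1+n_2$ over all classes is at most $2n|\mathcal F|$. Steps 1–3 therefore take time
$$n^{2-\delta+o(1)}+n^{1.55+\gamma+o(1)}=n^{2-\delta+o(1)} .$$

If all distances in a strip row lie in $[t+g,t+w]$, its checksum is at most $s\cdot s^{-2}<1$. So a strip row recomputed in Step 4 either provides an answer or contains a pair with $D(x,y)>t+w$.

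There are at most $n$ strip rows of the first kind. By property 2 and (1), the number of those of the second kind is at most
$$\sum_{\substack{x\text{ active}\\D(x,y)>t+w}}N(x,y)\le\theta^wn^{2+o(1)}\le n^{2-2\delta+o(1)} .$$
Each strip row costs $n^{\delta+o(1)}$ time. There are $O(\log n)$ stages, so we have proved the following.

**Lemma 5.2.** *If (2) holds, Algorithm 2 is correct and runs in $n^{2-\delta+o(1)}$ time.*

To verify (2), we use the bound $\sum_{i\le r}\binom mi\le(em/r)^r$. Suppose that for some constants $L\ge2$ and $\alpha>0$,
$$m\le L^{O(1)}\log n,\qquad q\le\alpha\log n/\log L .\tag{3}$$
For small $\alpha$, the left side of (2) is then $n^{O(\alpha\log(1/\alpha))}$. Hence (3) implies (2) once $\alpha$ is below an absolute constant.

**Theorem 5.3.** *Let $c\ge2$ be fixed. Given $n$ red and $n$ blue binary vectors of length at most $c\log n$, an exact Hamming nearest blue neighbor of every red vector can be found deterministically in time*
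$$n^{2-\Omega(1/(\sqrt c\,\log c))}.$$
*The same holds for farthest neighbors.*

*Proof.* Pad the vectors to length $m=\lceil c\log n\rceil$. Run Algorithm 2 with $g=1$ and $\delta=a/(\sqrt c\log c)$, where $a\le\gamma$ is a small absolute constant. By the second bound of (F4),
$$q=O(\sqrt{w\log s})=O(\delta\sqrt c\,\log n)=O(a\log n/\log c).$$
So (3) holds with $L=c$ and $\alpha=O(a)$, and Lemma 5.2 applies. For farthest neighbors, negate the red vectors after padding. ∎

## 6 Approximate nearest neighbors in high dimension

For $0<\varepsilon\le1/2$, write
$$\delta(\varepsilon)=\frac{\varepsilon^{1/3}}{\log^{2/3}(1/\varepsilon)} .$$
We begin with an additive approximation of correlations, which follows by running Algorithm 2 on the output of Algorithm 1.

**Theorem 6.1.** *Let $n$ red and $n$ blue points in $\{-1,1\}^M$ be given, where $M\le n^{\sigma/2}$. In deterministic time $n^{2-\Omega(\delta(\varepsilon))}$ one can find, for every red $x$, a blue $y$ with $\rho(x,y)\ge\max_{y'}\rho(x,y')-\varepsilon$.*

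*Proof.* Apply Theorem 4.1 with error $\varepsilon/4$, and restrict all points to $R$. The new dimension is $m=O(\varepsilon^{-5}\log n)$. Run Algorithm 2 with $g=\lceil\varepsilon m/4\rceil$ and $\delta=a\,\delta(\varepsilon)$, where $a\le\min\{\gamma,\sigma/2\}$ is a small absolute constant.

The answer for $x$ maximizes $\rho_R(x,\cdot)$ up to $2(g-1)/m\le\varepsilon/2$. Hence it maximizes $\rho(x,\cdot)$ up to $\varepsilon/2+2\cdot\varepsilon/4=\varepsilon$.

We have $w/g=O(\delta/\varepsilon)$. By the first bound of (F4),
$$q=O\bigl(\delta^{3/2}\varepsilon^{-1/2}\log n\bigr)=O\bigl(a^{3/2}\log n/\log(1/\varepsilon)\bigr).$$
So (3) holds with $L=1/\varepsilon$ and $\alpha=O(a^{3/2})$. The time bound follows from Theorem 4.1 and Lemma 5.2. ∎

It remains to turn a multiplicative gap between distances into an additive gap of the same order between correlations. We use shifted grids, as is usual in locality-sensitive hashing, with an explicit family of shifts.

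**Lemma 6.2.** *Let $r\ge1/2$ and $0<\varepsilon\le1/2$. Points in $\mathbb Z^d$ with coordinates of absolute value $n^{O(1)}$ can be mapped to $\{-1,1\}^M$, where $M=(d\log n)^{O(1)}$, in $(d\log n)^{O(1)}$ time per point, with the following guarantee. The correlation of any two points at $\ell_1$ distance at most $r$ exceeds by at least $\varepsilon/8$ the correlation of any two points at distance at least $(1+\varepsilon)r$.*

*Proof.* Call the two kinds of pairs *near* and *far*. Let $j$ be the least even integer with $j\ge10/\varepsilon$, so that $j\ge20$. Put $\eta=\varepsilon/(100j)$, and take a prime $p\in[d/\eta,2d/\eta]$.

For $(u,v)\in\{0,\dots,p-1\}^2$, define the shifts $s_i=((u+vi)\bmod p)\cdot jr/p$. Assign to a point $x$ the cell
$$\bigl(\lfloor(x_i+s_i)/(jr)\rfloor\bigr)_{i=1}^d .$$
For uniform $(u,v)$, the shifts are pairwise independent. Coordinate $i$ separates $x$ from $y$ with a probability within $1/p$ of $\min\{|x_i-y_i|/(jr),1\}$.

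Let $\mu$ be the sum of these $d$ probabilities, and let $\pi$ be the probability that the two cells differ. The union bound and the second moment inequality give
$$\mu/(1+\mu)\le\pi\le\mu.$$
A near pair has $j\mu\le1+0.01\varepsilon$, so $j\pi\le1+0.01\varepsilon$. A far pair has $j\mu\ge1+0.99\varepsilon$. Since $\mu/(1+\mu)$ is increasing, it satisfies
$$j\pi\ge(1+0.99\varepsilon)(1-0.15\varepsilon)\ge1+0.76\varepsilon .$$

The name of a cell has $O(d\log n)$ bits. Encode it by an explicit $\pm1$ code of length $(d\log n/\eta)^{O(1)}$ in which distinct codewords have correlation at most $\eta$ in absolute value [5]. Concatenate the codewords over all $p^2$ choices of $(u,v)$. The correlation of two points is now within $\eta$ of $1-\pi$.

Finally, apply Lemma 2.2 with $j$ and $\lambda=\eta$. This multiplies the length by a factor that depends only on $\varepsilon$. With $f(z)=(1-z/j)^j$, near pairs now have correlation at least $f(1+0.02\varepsilon)$, and far pairs have correlation at most $f(1+0.72\varepsilon)$. For $0\le z\le3/2$ and $j\ge20$, we have
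$$-f'(z)=(1-z/j)^{j-1}\ge1/5 .$$
The gap is therefore at least $0.7\varepsilon/5\ge\varepsilon/8$. ∎

**Theorem 6.3.** *There is an absolute constant $\beta>0$ such that the following holds for every fixed $0<\varepsilon\le1/2$. Given $n$ red and $n$ blue points in $\mathbb Z^d$, where $d\le n^\beta$ and the coordinates have absolute value $n^{O(1)}$, a $(1+\varepsilon)$-approximate nearest blue neighbor of every red point can be found deterministically in time*
$$n^{2-\Omega(\varepsilon^{1/3}/\log^{2/3}(1/\varepsilon))}.$$
*This holds for the $\ell_1$ metric, and hence for the Hamming metric on binary vectors, as well as for the $\ell_2$ metric. It also holds for farthest neighbors.*

*Proof.* Consider $\ell_1$ first. For small $\beta$, Lemma 6.2 gives $M\le n^{\sigma/2}$. Red points that coincide with a blue point are found by sorting.

Go through the $O(\log n)$ radii $r=(1+\varepsilon)^i$, $i\ge-1$, until $r$ exceeds the largest possible distance. For each radius, apply Lemma 6.2 and then Theorem 6.1 with error $\varepsilon/10$. For each red point, keep the closest of the candidates obtained.

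Let $r^*\ge1$ be the nearest distance of a red point. One of the radii satisfies $r^*\le r<(1+\varepsilon)r^*$. Since $\varepsilon/10<\varepsilon/8$, the candidate for this radius cannot be far. Its distance is thus less than $(1+\varepsilon)r<(1+\varepsilon)^2r^*$.

For farthest neighbors, negate the red vectors after applying Lemma 6.2, and keep the most distant candidate. If the farthest distance $r^*$ is positive, one of the radii satisfies $(1+\varepsilon)r\le r^*<(1+\varepsilon)^2r$. The candidate for this radius cannot be near, so its distance exceeds $r^*/(1+\varepsilon)^2$.

For $\ell_2$, we use Indyk's theorem [14]: for every fixed $\varepsilon>0$, a linear embedding of $\ell_2^d$ into $\ell_1^{d'}$, with $d'=d^{1+o(1)}$ and distortion $1+\varepsilon$, can be constructed in time polynomial in $d$. Distinct input points are at distance at least $1$. We can therefore scale the images by a polynomial factor and round them to integers, losing only another factor $1+\varepsilon$. The $\ell_1$ algorithm then applies.

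In all cases, dividing $\varepsilon$ by a constant at the outset gives the stated approximation ratio. ∎

The usual split-and-list reduction, used for the same purpose in [3], gives one more consequence.

**Corollary 6.4.** *For a CNF formula with $v$ variables and polynomially many clauses of any width, an assignment satisfying at least $1-\varepsilon$ times the maximum number of clauses can be found deterministically in $2^{(1-\Omega(\delta(\varepsilon)))v}$ time.*

*Proof.* Suppose that there are $k$ clauses, all nonempty, and that $v$ is even. Split the variables into two halves. Their $n=2^{v/2}$ assignments become the red and the blue points, respectively.

For a clause and a partial assignment, let $z=1$ if the assignment satisfies the clause, and $z=-1$ otherwise. The clause contributes the coordinates $(z,1,-z)$ to a red point and $(1,z,z)$ to a blue point. The inner product of the two triples is $1$ if the combined assignment satisfies the clause, and $-3$ otherwise.

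The correlation of a pair is thus $(k-4u)/(3k)$, where $u$ is the number of unsatisfied clauses. Theorem 6.1 with error $2\varepsilon/3$ minimizes $u$ up to $\varepsilon k/2$. This suffices, because the optimum is at least $k/2$. ∎

## 7 Final Remarks

Theorem 6.3 matches the Monte Carlo saving of [3], and Theorem 5.3 exceeds the randomized saving of [2] by a factor of order $\sqrt{\log c}$. We do not improve the exponents $1/3$ and $1/2$ themselves. They arise from balancing the range $w$ left by the hashing against the degree of the polynomial on that range.

Our statements are for fixed $\varepsilon$ and $c$, and for dimension at most $n^\beta$. The randomized algorithms of [2] also allow $1/\varepsilon$ and $c$ to grow slowly with $n$, and they handle an arbitrary dimension $d$ at an additional cost nearly linear in $dn$. We leave deterministic versions of these extensions open.

Finally, Theorem 4.1 does not depend on the search that follows it, and its saving $\sigma/2$ does not depend on the accuracy. It may therefore be useful wherever an algorithm begins by sampling coordinates. Its guarantee is additive, and the correction step uses the fact that one bad sample has bounded influence on a pair. It would be interesting to know whether a linear Johnson–Lindenstrauss map with multiplicative distortion and logarithmic target dimension can also be found deterministically in truly subquadratic time.
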